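\documentclass[]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\brho}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\balpha}{\bar\alpha}
\newcommand{\bSigma}{\bar\Sigma}
\newcommand{\gs}{\bar\gamma_s}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

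\title[Compressible bubbly flows for all times]{Compressible bubbly flows in one dimension:\\ derivation of the macroscopic model for all times, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hillairet, Mathis and Seguin derived an averaged 1D model for bubbly flows from a system of $N$ compressible bubbles in a viscous compressible fluid. Their result holds on a short time interval, along a subsequence, for specially prepared data. We prove that both models are globally well posed as soon as the initial pressure is bounded and the kinetic energy is finite, vacuum being allowed. We then justify the limit $N\to\infty$ uniformly on $[0,\infty)$. For an isothermal gas the bubbles need no preparation, and the averaged model is the limit if and only if the initial fluid density converges strongly. Away from vacuum we obtain an error estimate, also uniform in time. It gives the rate $1/N$, which is optimal. In the last section we identify the limit for arbitrary bounded data.
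\end{abstract}

\maketitle

\noindent\textbf{2020 MSC.} 76T10, 35Q30, 35B27, 35B40.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Averaged models for multiphase flows can be justified by starting from separated phases and letting the scale of the separation tend to zero. For one-dimensional viscous flows, this approach goes back to Serre \cite{Se} and to Amosov and Zlotnik \cite{AZ1}. Bresch and Hillairet \cite{BH} used it to obtain models of Baer--Nunziato type. In \cite{HMS1,HMS2}, Hillairet, Mathis and Seguin extended it to bubbly flows, where each inclusion has finitely many degrees of freedom and surface tension makes the stress jump at the interfaces. Their derivation is local in time, qualitative, and restricted to one family of initial data. The purpose of this paper is to remove these three limitations.

\medskip

The averaged model is posed in $\Omega=(-1,1)$. Its unknowns are the volume fractions $\balpha_f,\balpha_g$ and the densities $\brho_f,\brho_g$ of the fluid and of the gas, the covolume $\bar f_g$, and a velocity $\bu$ that vanishes at $\pm1$. They solve
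\begin{equation}\label{eq_macro}
\begin{cases}
\p_t(\balpha_g\bar f_g)+\p_x(\balpha_g\bar f_g\bu)=0,\\
\p_t(\balpha_i\brho_i)+\p_x(\balpha_i\brho_i\bu)=0,\qquad i=f,g,\\
\p_t\balpha_f+\bu\,\p_x\balpha_f=\overline{RT},\\
\p_t(\brho\bu)+\p_x(\brho\bu^2)=\p_x\bSigma,
\end{cases}
\end{equation}
where $\balpha_f+\balpha_g=1$ and $\brho=\balpha_f\brho_f+\balpha_g\brho_g$. In terms of the pressures $\bar\pi_f=\mathrm p_f(\brho_f)$ and $\bar\pi_g=\mathrm p_g(\brho_g)+\gs\bar f_g$, the closure laws are
\begin{equation}\label{eq_closure}
\begin{aligned}
\bSigma&=\frac{\mu_f\mu_g}{\balpha_f\mu_g+\balpha_g\mu_f}\Big[\p_x\bu-\frac{\balpha_f\bar\pi_f}{\mu_f}-\frac{\balpha_g\bar\pi_g}{\mu_g}\Big],\\
\overline{RT}&=\frac{\balpha_f\balpha_g}{\balpha_f\mu_g+\balpha_g\mu_f}\big[(\mu_g-\mu_f)\p_x\bu+\bar\pi_f-\bar\pi_g\big].
\end{aligned}
\end{equation}
The viscosities $\mu_f,\mu_g$ and the surface tension coefficient $\gs$ are positive. The pressure laws are $\mathrm p_i(\rho)=\kappa_i\rho^{\gamma_i}$, with $\kappa_i>0$, $\gamma_f>1$ and $\gamma_g\ge1$. The gas of \cite{HMS2} is isothermal, that is, $\gamma_g=1$.

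\medskip

The microscopic model involves $N$ bubbles $B_k=(x_k^-,x_k^+)$, where $x_k^\pm=c_k\pm R_k$, of constant masses $m_k$. The fluid fills the remaining set $\cF$, made of intervals $\cF_0,\dots,\cF_N$. There it satisfies
\begin{equation}\label{eq_fluid}
\p_t\rho_f+\p_x(\rho_fu_f)=0,\qquad \p_t(\rho_fu_f)+\p_x(\rho_fu_f^2)=\p_x\Sigma_f,\qquad \Sigma_f=\mu_f\p_xu_f-\mathrm p_f(\rho_f),
\end{equation}
with $u_f(t,\pm1)=0$ and $u_f(t,x_k^\pm)=\dot c_k\pm\dot R_k$. The bubbles obey
\begin{equation}\label{eq_bubble}
\begin{gathered}
m_k\ddot c_k=\Sigma_f(x_k^+)-\Sigma_f(x_k^-),\qquad \frac{m_k}{3}\ddot R_k=\Sigma_f(x_k^+)+\Sigma_f(x_k^-)-2\Sigma_k,\\
\Sigma_k=\mu_g\frac{\dot R_k}{R_k}-\mathrm p_g(\rho_k)-\gs f_k,\qquad \rho_k=\frac{m_k}{2R_k},\qquad f_k=\frac1{2NR_k}.
\end{gathered}
\end{equation}
We write $u$ for the continuous extension of $u_f$ that is affine on each bubble. We also set
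\[
\chi=\one_{\cF},\quad \rho_g=\sum_k\rho_k\one_{B_k},\quad f_g=\sum_kf_k\one_{B_k},\quad \rho=\chi\rho_f+\rho_g,\quad \pi=\chi\,\mathrm p_f(\rho_f)+\mathrm p_g(\rho_g)+\gs f_g .
\]

\medskip

In \cite{HMS2}, the fluid data are in $H^1$ and away from vacuum, and all the $m_k$, $R_k$, $|\cF_k|$ are comparable to $1/N$. The authors construct solutions on a short time interval that does not depend on $N$. They then place the bubbles by sampling $H^1$ macroscopic data, so that neighbouring bubbles are almost identical, and show that a subsequence converges to a solution of \eqref{eq_macro}--\eqref{eq_closure} on a short interval. These are Theorems~1 and~20 of the arXiv version. We prove the following.
\begin{itemize}
\item If the initial pressure is bounded and the kinetic energy is finite, the microscopic solution is global. It relaxes exponentially to equilibrium, with constants independent of $N$ (Theorem~\ref{thm_existence}). Vacuum is allowed, and nothing is assumed on the gaps between bubbles.
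\item The whole sequence converges to the unique solution of \eqref{eq_macro}--\eqref{eq_closure}, uniformly in time (Theorem~\ref{thm_limit}). For $\gamma_g=1$, the sizes and masses of the bubbles may vary arbitrarily from one bubble to the next. Apart from weak convergence of the data, we only need the radii to tend to zero and the initial fluid density to converge strongly. The last condition is also necessary.
\item Away from vacuum, for $H^1$ velocities and $BV$ macroscopic densities, the error at any time is bounded by a fixed multiple of the initial error (Theorem~\ref{thm_rate}). For the data of \cite{HMS2} this gives the rate $1/N$ on $[0,\infty)$. No choice of microscopic data does better in general (Proposition~\ref{prop_sharp}).
\end{itemize}
We do not obtain a rate in the presence of vacuum or for velocities that are merely of finite energy.

\medskip

There are two main difficulties. The first is to control the radii for all times without using the geometry of $\cF$. We observe that, in Lagrangian variables, \eqref{eq_fluid}--\eqref{eq_bubble} is a Galerkin discretization of a heterogeneous Navier--Stokes system, each bubble being an affine finite element. The microscopic and macroscopic models thus belong to a single class, in which the bubbles only appear through an averaging operator of norm one. The second difficulty is that a direct Gronwall argument gives error constants that grow with time. We compare the microscopic solution with a corrected macroscopic one through a relative energy, and we arrange that every coefficient in the resulting inequality is integrable in time.

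\medskip

Outside \cite{HMS2}, the closest results concern viscous fluids without bubbles. Amosov and Zlotnik \cite{AZ1,AZ2} justified two-scale homogenization for barotropic media with large, periodically oscillating data, with error estimates on bounded time intervals. Zlotnik \cite{Z26} proves an estimate of the order of the period for a heat-conducting gas. Two-phase systems are derived on any bounded time interval, without rate, by Gonin--Joubert \cite{GJ} for heat-conducting gases in 1D, and by Burtea and Zatorska \cite{BZ} for barotropic fluids with a common viscosity in 3D. For the three-dimensional bubble model of \cite{HMS1}, Lespagnol and Hillairet \cite{LH} construct weak solutions up to collision or collapse. We are not aware of an earlier error estimate on $[0,\infty)$ for such a limit.

Several of our tools are classical. The representation of the specific volume is due to Kazhikhov and Shelukhin \cite{KS}. The arguments for time-independent bounds and for decay are adapted from the one-fluid theory \cite{Z92,SZ}, and the weighted estimates follow Hoff \cite{Ho}. Relative energies go back to Dafermos \cite{Da}. Our treatment of the initial layer is modelled on error analysis for parabolic problems \cite{LR}. The idea of extending the stress across the bubbles comes from \cite{HMS2}, although our extension is different.

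\medskip

Section~\ref{sec_cauchy} contains the Cauchy theory. Section~\ref{sec_macro} is devoted to the limit $N\to\infty$, and Section~\ref{sec_kinetic} to its kinetic description for unprepared data. The stability estimate is proved in Appendix~\ref{app_stab}. Appendix~\ref{app_euler} justifies the change of variables.

\section{Global Cauchy theory for the microscopic system}\label{sec_cauchy}

We fix constants $0\le\rho_-<\rho_+$, $f_+$ and $E_0$, and we make the following assumptions on the initial data:
\begin{enumerate}[label=$(IC_{\arabic*})$]
\item the closures of the $B_k^0$ are disjoint and contained in $\Omega$, and $u^0$ is affine on each $B_k^0$;
\item $\rho_f^0$ and the $\rho_k^0$ take their values in $[\rho_-,\rho_+]$, and $f_k^0\le f_+$ for all $k$;
\item $\int_\Omega\rho^0|u^0|^2\le E_0$.
\end{enumerate}
When $\rho_-=0$, assumption $(IC_2)$ amounts to an upper bound on the initial pressure. Unless otherwise stated, the positive constants $c,C,\lambda$, and those hidden in $\lesssim$ and $\approx$, depend only on
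\begin{equation}\label{eq_list}
\mu_f,\ \mu_g,\ \kappa_f,\ \kappa_g,\ \gamma_f,\ \gamma_g,\ \gs,\ \rho_+,\ f_+,\ E_0 .
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\omega(t)=\min(t,1)$.

Solutions of either model are understood in the sense of distributions, with initial values attained weakly. We require that, for every finite $T$, densities and covolumes are bounded on $(0,T)\times\Omega$ and
\[
\sqrt\rho\,u\in L^\infty(0,T;L^2),\qquad u\in L^2(0,T;H^1_0)\cap L^1(0,T;W^{1,\infty}).
\]
For the microscopic model we also require that the bubbles neither touch nor collapse and that, locally for $t>0$, the $c_k,R_k$ are in $H^2$ and $\Sigma_f$ is in $L^2_tH^1_x(\cF)$.

\begin{Thm}\label{thm_existence}
Assume $(IC_1)$--$(IC_3)$. Then \eqref{eq_fluid}--\eqref{eq_bubble} has a unique solution on $[0,\infty)$. There is $p_\infty\in[c,C]$ such that, for all $t>0$ and all $k$,
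\begin{gather}
\|\pi(t)\|_\infty\le C,\qquad ce^{-Ct}\le\frac{R_k(t)}{R_k^0}\le C,\qquad ce^{-Ct}\le\frac{|\cF_k(t)|}{|\cF_k^0|}\le C,\label{eq_ratios}\\
\sqrt{\omega(t)}\,\|u(t)\|_\infty+\|\pi(t)-p_\infty\|_1\le Ce^{-\lambda t}.\label{eq_relax}
\end{gather}
If $\rho_->0$, then $\rho_f$ and the ratios in \eqref{eq_ratios} are bounded from below by a positive constant depending only on \eqref{eq_list} and $\rho_-$. If moreover $\rho_f^0\in H^1(\cF^0)$ and $u^0\in H^1_0(\Omega)$, the solution is classical in the sense of \cite{HMS1,HMS2}.
\end{Thm}

We prove this theorem in a framework that also contains the macroscopic model.

\subsection{A common Lagrangian formulation}

We label particles by their initial position $y\in\Omega$. The initial \emph{state} of a particle is a triple $\theta=(i,r,\varphi)$ made of its phase, its density and its covolume. It ranges over $\Theta=\Theta_f\cup\Theta_g$, where
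\[
\Theta_f=\{f\}\times[\rho_-,\rho_+]\times\{0\},\qquad \Theta_g=\{g\}\times[\rho_-,\rho_+]\times[0,f_+].
\]
After dilation by a factor $J>0$, the state becomes $\theta/J=(i,r/J,\varphi/J)$. The viscosity is $\mu=\mu_i$ and the pressure is $p(\theta,J)=\mathrm p_i(r/J)+\gs\varphi/J$. With $\gamma=\max(\gamma_f,\gamma_g)$, we have
\begin{equation}\label{eq_pJ}
p\le-J\p_Jp\le\gamma p .
\end{equation}

A \emph{medium} is a pair $(\nu,\cB)$. Here $\cB$ is a finite family of disjoint open subintervals of $\Omega$, and $(\nu_y)_{y\in\Omega}$ is a measurable family of probability measures on $\Theta$, constant on each $B\in\cB$. We write $\av\Phi=\av{\nu_y,\Phi}$ for the mean with respect to $\theta$, we set $\varrho=\av r$, and we require $\int_\Omega\av\varphi=1$. Let $P$ be the operator that replaces a function by its average on each $B\in\cB$ and leaves it unchanged elsewhere. We define $V=\{w\in H^1_0(\Omega):P\p_yw=\p_yw\}$.

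\begin{Def}\label{def_sol}
A solution for the medium $(\nu,\cB)$ and the initial velocity $v^0$ is a triple $(v(t,y),s(t,y),J(t,y,\theta))$ with the following properties. For every $T$, we have $v\in L^2(0,T;V)$, $\sqrt\varrho\,v\in L^\infty(0,T;L^2)$, $s=Ps\in L^2(0,T;L^2)$, and $\ln J$ is bounded on $(0,T)\times\Omega\times\Theta$. With $S(t)=\int_0^ts$, it holds
\begin{align}
&\mu\,\p_tJ=J\,(s+p(\theta,J)),\qquad J|_{t=0}=1,&&\text{for all }\theta\in\Theta,\label{eq_L1}\\
&\p_yv=\av{\p_tJ},\label{eq_L2}\\
&\int_\Omega\varrho\,(v(t)-v^0)\,w+\int_\Omega S(t)\,\p_yw=0,&&\text{for all }w\in V.\label{eq_L3}
\end{align}
\end{Def}

The associated flow is $X(t,y)=y+\int_0^tv$. It satisfies $\p_yX=\av J$, so that $\int_\Omega\av J=2$.

Microscopic data define the medium $\cB=\{B_1^0,\dots,B_N^0\}$, $\nu_y=\delta_{\theta(y)}$, where $\theta(y)=(f,\rho_f^0(y),0)$ on $\cF^0$ and $\theta(y)=(g,\rho_k^0,f_k^0)$ on $B_k^0$. Macroscopic data define the medium
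\[
\cB=\emptyset,\qquad \bar\nu_y=\balpha_f^0\delta_{\theta_f}+\balpha_g^0\delta_{\theta_g},\qquad \theta_f=(f,\brho_f^0,0),\quad\theta_g=(g,\brho_g^0,\bar f_g^0).
\]
We check in Appendix~\ref{app_euler} that, for these media, Definition~\ref{def_sol} is equivalent to the Eulerian systems. The Eulerian velocity composed with $X$ is $v$. The other unknowns are
\begin{equation}\label{eq_dictmicro}
B_k(t)=X(t,B_k^0),\qquad \rho_f\circ X=\rho_f^0/J(t,y,\theta(y))
\end{equation}
in the first case and, with $J_i=J(t,y,\theta_i(y))$,
\begin{equation}\label{eq_dictmacro}
\balpha_i\circ X=\balpha_i^0J_i/\av J,\qquad \brho_i\circ X=\brho_i^0/J_i,\qquad \bar f_g\circ X=\bar f_g^0/J_g
\end{equation}
in the second case.

We now introduce three objects attached to a solution.

\emph{The extended stress.} By \eqref{eq_L3}, the function $\varrho(v(t)-v^0)$ has a unique primitive $\tilde S(t)$ in $y$ such that $P\tilde S=S$. We set $\sigma=\p_t\tilde S$. Thus, for $t>0$,
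\begin{equation}\label{eq_sigma}
\varrho\,\p_tv=\p_y\sigma\ \text{ on the whole of }\Omega,\qquad P\sigma=s .
\end{equation}

\emph{The representation formula.} On $\Theta_f$, and on $\Theta_g$ when $\gamma_g=1$, equation \eqref{eq_L1} is linear in $J^{\gamma_i}$. Hence
\begin{equation}\label{eq_repr}
J^{\gamma_i}=a_i+p(\theta,1)\,b_i,\qquad a_i=e^{\gamma_iS(t)/\mu_i},\qquad b_i=\frac{\gamma_i}{\mu_i}\int_0^te^{\gamma_i(S(t)-S(t'))/\mu_i}\dd t' .
\end{equation}
In particular, when $\gamma_g=1$, the function $J$ is affine in $(r,\varphi)$ on $\Theta_g$.

\emph{The equilibrium.} Given $p_\infty>0$, define $J_\infty(\theta)$ by $p(\theta,J_\infty)=p_\infty$, with $J_\infty=0$ if $r=\varphi=0$. The integral $\int_\Omega\av{J_\infty}$ is a continuous function of $p_\infty$. It decreases strictly from $\infty$ to $0$, because $p_\infty J_\infty\ge\gs\varphi$. We fix $p_\infty$ by the condition $\int_\Omega\av{J_\infty}=2$. With $\bar p=\max_\Theta p(\cdot,1)$, this gives $\gs/2\le p_\infty\le\bar p$ and $J_\infty\le C$.

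\begin{Prop}\label{prop_main}
For every medium and every $v^0$ such that $\int_\Omega\varrho|v^0|^2\le E_0$, there is a unique solution. With $j=1$, it satisfies
\begin{gather}
ce^{-Ct}\le J\le C,\qquad p(\theta,J)\le C,\qquad |J-J_\infty|\le Ce^{-\lambda t},\label{eq_E1}\\
\|\sqrt\varrho\,v\|_2+\omega^{j/2}\|\p_yv\|_2\le Ce^{-\lambda t},\qquad\int_0^\infty\|\p_yv\|_2^2\dd t\le C,\label{eq_E2}\\
\int_0^T\Big(\|s\|_2^2+\omega^j\|\sigma\|_{H^1}^2+\omega^{j+1}\|\p_t\p_yv\|_2^2\Big)\dd t\le C_T\qquad\text{for all }T.\label{eq_E3}
\end{gather}
If $v^0\in V$, these bounds hold with $j=0$ and constants depending also on $\|v^0\|_{H^1}$. If moreover $\rho_->0$, then, with constants depending also on $\rho_-$,
\begin{equation}\label{eq_E4}
\|s+p_\infty\|_2\le Ce^{-\lambda t},\qquad\int_0^\infty e^{2\lambda t}\Big(\|\sigma+p_\infty\|_{H^1}^2+\omega\|\p_ts\|_2^2+\omega\|\p_t\p_yv\|_2^2\Big)\dd t\le C .
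\end{equation}
\end{Prop}

\subsection{Classical estimates}

We call a medium \emph{discrete} if $\cB$ covers $\Omega$ up to finitely many points and $\varrho>0$. In this subsection and the next, the medium is discrete. We set
\[
\tau=s+p_\infty,\qquad K=J/\mu,\qquad L=J(p-p_\infty)/\mu,
\]
so that
\begin{equation}\label{eq_KL}
\p_tJ=K\tau+L,\qquad \p_yv=\av K\tau+\av L .
\end{equation}
The second identity expresses $s$ in terms of $(v,J)$. Since $V$ is finite dimensional, \eqref{eq_L1}--\eqref{eq_L3} is a smooth differential equation in $V\times C(\Theta)^{\cB}$ on the set $\{J>0\}$. The initial value of $v$ is the projection of $v^0$ onto $V$ in $L^2(\varrho\dd y)$. We work with the maximal solution, for which all the computations below are legitimate.

\begin{Lem}\label{lem_point}
The solution is global and satisfies $ce^{-Ct}\le J\le C$ and $p(\theta,J)\le C$.
\end{Lem}

\begin{proof}
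Let $h(\theta,J)=\int_{J_\infty}^J(p_\infty-p(\theta,z))\dd z\ge0$, and set
\[
H=\int_\Omega\Big(\frac{\varrho v^2}2+\av h\Big),\qquad D=\int_\Omega\av{\mu|\p_tJ|^2/J}.
\]
Testing the momentum equation with $v$ gives
\begin{equation}\label{eq_energy}
\dot H=-\int_\Omega\av{(s+p)\p_tJ}=-D,
\end{equation}
so that $H\le H(0)\le C$. By \eqref{eq_pJ}, we have $Jp\le\bar p$ for $J\ge1$. For $J\le1$, we have $Jp\le\bar p+(\gamma-1)\int_J^1p\le\bar p+(\gamma-1)(h+p_\infty)$. Moreover $Jp\ge\gs\varphi$. Consequently
\[
\Pi(t):=\frac12\int_\Omega\big(\varrho v^2+\av{Jp}\big)\in[\gs/2,C].
\]

Let $M=\int_{-1}^y\varrho v$, which is bounded. By \eqref{eq_sigma}, $\sigma=\p_tM+\sigma_0(t)$ for some function $\sigma_0$. We compute $\sigma_0$ by integrating against $\av J$. As $P\av J=\av J$, we have
\[
\int_\Omega\av J\sigma=\int_\Omega\av{Js}=\ddt\int_\Omega\av{\mu J}-\int_\Omega\av{Jp},\qquad \int_\Omega\av J\p_tM=\ddt\int_\Omega\av JM+\int_\Omega\varrho v^2 .
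\]
Hence $s=\p_tG-\Pi$, where $G=PM+\frac12\int_\Omega(\av{\mu J}-\av JM)$ satisfies $|G|\le C$. Equation \eqref{eq_L1} becomes
\[
\p_t(\mu\ln J-G)=p(\theta,J)-\Pi(t).
\]

The right-hand side is at least $-C$, whence $J\ge ce^{-Ct}$. It is nonpositive as long as $J\ge\max(1,2\bar p/\gs)$. So $J$ exceeds this threshold by at most a fixed factor. It is nonnegative as long as $p\ge\max(\bar p,\sup\Pi)$. On a time interval where this holds, $J$ decreases by at most a fixed factor, and by \eqref{eq_pJ} the pressure increases by at most a fixed factor. This proves the bounds, which exclude blow-up.
\end{proof}

By \eqref{eq_pJ}, the ratio $p/p_\infty$ lies between $J_\infty/J$ and $(J_\infty/J)^\gamma$. The pressure bound therefore gives $J_\infty\le CJ$, and then
\begin{equation}\label{eq_ell}
J(p-p_\infty)=-\ell\,(J-J_\infty)\quad\text{with }c\le\ell\le C .
\end{equation}
The same is true for all values between $J$ and $J_\infty$. Integrating, we get $h\approx(J-J_\infty)^2/J$.

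\begin{Lem}\label{lem_decay}
There holds $\sup_te^{2\lambda t}H+\int_0^\infty e^{2\lambda t}(H+D)\dd t\le C$.
\end{Lem}

\begin{proof}
Set $A=\int_\Omega\av{(J-J_\infty)^2/J}$, so that $H\approx\|\sqrt\varrho\,v\|_2^2+A$. Since $J\le C$, we have $\|v\|_\infty^2\lesssim\|\p_yv\|_2^2\lesssim D$. The function $W=\int_{-1}^y\av{J-J_\infty}$ belongs to $V$ and satisfies $\p_tW=v$ and $\|W\|_\infty^2\lesssim A$. By \eqref{eq_L1} and \eqref{eq_ell},
\begin{equation}\label{eq_tau}
\tau=\frac{\mu\p_tJ}{J}+\ell\,\frac{J-J_\infty}{J}\qquad\text{for every }\theta .
\end{equation}
Testing the momentum equation with $W$, we find
\[
\ddt\int_\Omega\varrho vW=\int_\Omega\varrho v^2-\int_\Omega\av{\tau(J-J_\infty)}\le CD-cA .
\]
For a small fixed $\delta>0$, the quantity $H+\delta\int_\Omega\varrho vW$ is comparable to $H$. By \eqref{eq_energy}, its derivative is at most $-c(H+D)$. The claim follows for $\lambda$ small.
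\end{proof}

\subsection{Extended stress-tensor estimates}

\begin{Lem}\label{lem_discrete}
The bounds of Proposition~\ref{prop_main} hold for discrete media.
\end{Lem}

\begin{proof}
Set $Y=\int_\Omega\av K\tau^2$ and $Z=\int_\Omega\varrho|\p_tv|^2$. By \eqref{eq_tau}, $Y\lesssim D+H$ and $D\lesssim Y+H$. We have $\int_\Omega\av K\approx1$ and $\int_\Omega\av K(\sigma+p_\infty)=\int_\Omega\av K\tau$. By \eqref{eq_sigma}, $\|\p_y\sigma\|_2^2\lesssim Z$. Therefore
\begin{equation}\label{eq_tauinf}
\|\tau\|_\infty^2\lesssim\|\sigma+p_\infty\|_{H^1}^2\lesssim Y+Z .
\end{equation}
Since $p$ is bounded, $|\p_tK|+|\p_tL|\lesssim|\p_tJ|$. Differentiating \eqref{eq_KL} in time gives
\begin{equation}\label{eq_vty}
\p_t\p_yv=\av K\p_t\tau+\av{\p_tK}\tau+\av{\p_tL},\qquad\text{and}\qquad\int_\Omega\frac{\av{|\p_tJ|}^2}{\av K}\le D
\end{equation}
by the Cauchy--Schwarz inequality.

We test the momentum equation with $\p_tv$, which gives $Z+\int_\Omega\tau\,\p_t\p_yv=0$. Hence
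\[
\frac12\dot Y+Z=-\int_\Omega\Big(\frac12\av{\p_tK}\tau^2+\av{\p_tL}\tau\Big)\le C(1+\|\tau\|_\infty)\sqrt{YD}\le\frac Z2+C(DY+Y+D).
\]
We multiply by $\omega^je^{2\lambda t}$ and apply Gronwall's lemma together with Lemma~\ref{lem_decay}. For $j=0$ we use $Y(0)\lesssim1+\|v^0\|_{H^1}^2$. We obtain
\begin{equation}\label{eq_Y}
\sup_t\omega^je^{2\lambda t}(Y+D)+\int_0^\infty\omega^je^{2\lambda t}Z\dd t\le C .
\end{equation}

Next we test the time derivative of the momentum equation with $\p_tv$. By \eqref{eq_vty},
\[
\dot Z+\int_\Omega\av K|\p_t\tau|^2\le C(1+\|\tau\|_\infty^2)D .
\]
We multiply by $\omega^{j+1}e^{2\lambda t}$ and use $\omega D\le C$, \eqref{eq_tauinf} and \eqref{eq_Y}. With \eqref{eq_vty} again, this yields
\begin{equation}\label{eq_Z}
\int_0^\infty\omega^{j+1}e^{2\lambda t}\Big(\int_\Omega\av K|\p_t\tau|^2+\|\p_t\p_yv\|_2^2\Big)\dd t\le C .
\end{equation}

We have $\av K\ge ce^{-Ct}$, and $\av K\ge c$ if $\rho_->0$ because the pressure is bounded. So \eqref{eq_E2}, \eqref{eq_E3} and \eqref{eq_E4} follow from Lemma~\ref{lem_decay}, \eqref{eq_tauinf}, \eqref{eq_Y} and \eqref{eq_Z}. Finally,
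\[
\mu\p_t(J-J_\infty)+\ell\,(J-J_\infty)=J\tau,\qquad\int_1^\infty e^{2\lambda t}\|\tau\|_\infty^2\dd t\le C .
\]
Duhamel's formula from time $1$ gives the last bound of \eqref{eq_E1}, provided $\lambda<\inf\ell/\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_existence}}

We begin with uniqueness.

\begin{Lem}\label{lem_unique}
Two solutions with the same medium and the same initial velocity coincide.
\end{Lem}

\begin{proof}
Denote differences by $\delta$, let $z=\ln J$, and fix $T$. Taking $w=\delta X(t)\in V$ in \eqref{eq_L3} gives
\[
\frac12\ddt\int_\Omega\varrho|\delta X|^2+\int_\Omega\av{\delta S\,\delta J}=0 .
\]
By \eqref{eq_L1}, $\delta S=\mu\,\delta z-\int_0^t\delta p$. Since both $z$ are bounded on $(0,T)$, we have
\[
\delta S\,\delta J\ge c_T|\delta z|^2-C_T\int_0^t|\delta z|^2 .
\]
Thus $a(t)=\int_0^t\int_\Omega\av{|\delta z|^2}$ satisfies $c_Ta(t)\le C_T\int_0^ta$, and so $a=0$. It follows that $\delta X=0$ and $\delta S=0$. Then $\delta J=0$ for every $\theta$, by \eqref{eq_L1}.
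\end{proof}

To compare two media we use a space $\cT$ of test functions, endowed with the $C^1$ norm. We may always take $\cT=C^1(\Theta)$. When $\gamma_g=1$, we may also take the smaller space $\cT_{\rm aff}$ of $C^1$ functions that are affine in $(r,\varphi)$ on $\Theta_g$. For either choice, we set
\[
\|q\|_*=\sup_{y\in\Omega}\Big|\int_{-1}^yq\Big|,\qquad d(\nu,\nu')=\sup\big\{\|\av{\nu'-\nu,\beta}\|_*\,:\ \beta\in\cT,\ \|\beta\|_{C^1}\le1\big\}.
\]
Let $\bar\cT$ be the closure of $\cT$ in $C(\Theta)$. It contains $r$, $\varphi$ and $J_\infty$, and also $J(t,y,\cdot)$ by \eqref{eq_repr}. Approximation by step functions shows that, if $d(\nu^n,\nu)\to0$, then
\begin{equation}\label{eq_weak}
\|\av{\nu^n-\nu,\Phi}\|_*\to0,\quad\text{uniformly for $\Phi$ in compact subsets of }L^1(\Omega;\bar\cT).
\end{equation}

\begin{Prop}\label{prop_compact}
Let $(v^n,s^n,J^n)$ be solutions for data $(\nu^n,\cB^n,v^{n,0})$ with kinetic energy bounded as in Proposition~\ref{prop_main}. Assume that they satisfy \eqref{eq_E1}--\eqref{eq_E3} with $j=1$ and fixed constants. Let $(\nu,\cB,v^0)$ be such that $\sqrt\varrho\,v^0\in L^2$ and
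\[
d(\nu^n,\nu)\to0,\qquad\varrho^nv^{n,0}\rightharpoonup\varrho v^0\text{ in }L^2,\qquad\|P^n\psi-P\psi\|_\infty\to0\ \text{ for all }\psi\in C(\bar\Omega).
\]
Then $(\nu,\cB,v^0)$ has a solution $(v,s,J)$ that satisfies \eqref{eq_E1}--\eqref{eq_E3}. Moreover $J^n\to J$ and $X^n\to X$ uniformly for $t\ge0$, and $v^n\to v$ uniformly on $[t_0,\infty)\times\Omega$ for every $t_0>0$.
\end{Prop}

\begin{proof}
Fix $T$. For $t\le T$, the functions $\tilde S^n(t)$ are bounded in $H^1$, so they lie in a compact subset of $C(\bar\Omega)$. On this set, $P^n\to P$ uniformly. Hence the $S^n(t)=P^n\tilde S^n(t)$ lie in a compact subset of $L^\infty$. By \eqref{eq_E3}, they are equicontinuous in time with values in $L^2$, and therefore also with values in $L^\infty$. Along a subsequence, $S^n\to S$ in $C([0,T];L^\infty)$. Gronwall's lemma, applied to $\mu\ln J^n=S^n+\int_0^tp(\theta,J^n)$, shows that $J^n$ converges uniformly on $(0,T)\times\Omega\times\Theta$ to a solution $J$ of \eqref{eq_L1} with $s=\p_tS$.

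By \eqref{eq_E2} and \eqref{eq_E3}, we may assume that $v^n\to v$ weakly in $L^2(0,T;H^1_0)$ and uniformly on each $[t_0,T]\times\Omega$. As $P^n\to P$ strongly in $L^2$, we have $v\in V$ and $Ps=s$. By \eqref{eq_weak}, $\av{\nu^n,J^n}\rightharpoonup\av{\nu,J}$ and $\varrho^n\rightharpoonup\varrho$. The first convergence gives \eqref{eq_L2}. For \eqref{eq_L3}, we approximate $w\in V$ by the function $w^n\in V^n$ such that $\p_yw^n=P^n\p_yw$, which converges to $w$ in $H^1$.

By \eqref{eq_weak} and the strict monotonicity used to define $p_\infty$, we have $p_\infty^n\to p_\infty$. Hence $J_\infty^n\to J_\infty$ uniformly. Also $\tilde S^n\rightharpoonup\tilde S$. The bounds therefore pass to the limit by weak lower semicontinuity. By Lemma~\ref{lem_unique}, the whole sequence converges. Finally, the exponential decay in \eqref{eq_E1}--\eqref{eq_E2} extends the convergence to unbounded time intervals. For $X^n$ we also use $\int_0^{t_0}\|v^n\|_\infty\lesssim\sqrt{t_0}$.
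\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
We complete $\cB$ into a partition $\cB^n$ of $\Omega$ by adding intervals of length at most $1/n$. The normalization of $\nu$ forces $f_+\ge1/2$, so $\theta_*=(g,\rho_+,1/2)$ belongs to $\Theta$. Set
\[
\nu^n=\Big(1-\frac1n\Big)P^n\nu+\frac1n\delta_{\theta_*},\qquad v^{n,0}=\sqrt{\varrho/\varrho^n}\,v^0 .
\]
Then $(\nu^n,\cB^n)$ is a discrete medium, $d(\nu^n,\nu)\to0$, and $\varrho^n\to\varrho$ in $L^2$. The kinetic energy is unchanged and $\varrho^nv^{n,0}\to\varrho v^0$. We conclude by Lemma~\ref{lem_discrete} and Proposition~\ref{prop_compact}. If $v^0\in V$, we take instead $v^{n,0}\in V^n$ with $\p_yv^{n,0}=P^n\p_yv^0$. The additional bounds pass to the limit in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_existence}]
We apply Proposition~\ref{prop_main} to the microscopic medium and use Appendix~\ref{app_euler}. Since $\p_yX=J(t,y,\theta(y))$, the bounds \eqref{eq_ratios} follow from \eqref{eq_E1}. By \eqref{eq_ell}, $\|\pi-p_\infty\|_1=\int_\Omega\av{J|p-p_\infty|}\lesssim e^{-\lambda t}$, and \eqref{eq_relax} follows with \eqref{eq_E2}. If $\rho_->0$, the pressure bound gives $J\ge c$, which yields the lower bounds.

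Assume finally that $\rho_->0$ and that the data are in $H^1$. By \eqref{eq_sigma} and \eqref{eq_E4}, $\p_tv\in L^2_tL^2_y$, so that $c_k,R_k\in H^2(0,T)$. On $\cF^0$ we have $S=\tilde S\in L^\infty(0,T;H^1)$. Formula \eqref{eq_repr} then gives $\p_yX\in L^\infty(0,T;H^1(\cF^0))$, and \eqref{eq_L1} gives $v\in L^2(0,T;H^2(\cF^0))$. Hence $\rho_f$ is in $H^1_{t,x}$ and $u_f$ is in $H^1_tL^2_x\cap L^2_tH^2_x$ in the fluid domain, which is the regularity of classical solutions.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec_macro}

We fix measurable macroscopic data such that
\begin{equation}\label{eq_macrodata}
\begin{gathered}
\balpha_i^0\ge0,\qquad\balpha_f^0+\balpha_g^0=1,\qquad\rho_-\le\brho_i^0\le\rho_+,\qquad0\le\bar f_g^0\le f_+,\\
\int_\Omega\balpha_g^0\bar f_g^0=1,\qquad\int_\Omega\brho^0|\bu^0|^2\le E_0 .
\end{gathered}
\end{equation}
By Proposition~\ref{prop_main} and Appendix~\ref{app_euler}, system \eqref{eq_macro}--\eqref{eq_closure} has a unique global solution. Where a phase is absent its density and covolume play no role, and we define them by \eqref{eq_dictmacro}.

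We also fix a sequence of microscopic data with $N$ bubbles, satisfying $(IC_1)$--$(IC_3)$ with constants independent of $N$. We measure the distance between the two solutions by
\[
e_N(t)=\|\chi^N-\balpha_f\|_*+\|\chi^N\rho_f^N-\balpha_f\brho_f\|_*+\|\rho_g^N-\balpha_g\brho_g\|_*+\|f_g^N-\balpha_g\bar f_g\|_* .
\]
All these functions are bounded, so $e_N(t)\to0$ expresses their weak convergence. The defect of preparation of the data is
\[
\delta_N=\int_{\cF^{N,0}}|\rho_f^{N,0}-\brho_f^0|\qquad\text{if }\gamma_g=1 .
\]
If $\gamma_g>1$, we add to it the term $\sum_k\int_{B_k^0}\big(|\rho_k^0-\brho_g^0|+|f_k^0-\bar f_g^0|\big)$.

\begin{Thm}\label{thm_limit}
Assume that $\max_kR_k^0\to0$, that $e_N(0)\to0$, and that $\rho^{N,0}u^{N,0}\rightharpoonup\brho^0\bu^0$ in $L^2$. Consider the following statements:
\begin{enumerate}[label=\rm(\alph*)]
\item $\delta_N\to0$;
\item $\sup_{t\ge0}e_N(t)\to0$, and $u^N\to\bu$ uniformly on $[t_0,\infty)\times\Omega$ for every $t_0>0$;
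\item $\chi^N\to\balpha_f$ and $u^N\to\bu$ in $\mathcal D'((0,\infty)\times\Omega)$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies {\rm(c)}. If $\gamma_g=1$, the three statements are equivalent.
\end{Thm}

\begin{Thm}\label{thm_rate}
Assume that $\rho_->0$, that $\bu^0$ and the $u^{N,0}$ are bounded in $H^1_0(\Omega)$, and that $\brho_f^0\in BV(\Omega)$. If $\gamma_g>1$, assume also that $\brho_g^0,\bar f_g^0\in BV(\Omega)$. Set
\[
\eps_N=\max_kR_k^0+e_N(0)+\delta_N+\|u^{N,0}-\bu^0\|_2 .
\]
Then
\[
\sup_{t\ge0}\Big(\|u^N-\bu\|_2+\|\rho_f^N-\brho_f\|_{L^1(\cF^N(t))}+\|X^N-X\|_\infty+e_N(t)\Big)\le C\eps_N,
\]
where $C$ depends only on \eqref{eq_list}, $\rho_-$, and the above $H^1$ and $BV$ bounds.
\end{Thm}

\subsection{Construction of macroscopic unknowns}

Let $\beta(i,r,\varphi)$ be continuous for $r,\varphi\ge0$. We call $\beta$ \emph{admissible} if $\cT=C^1(\Theta)$, or if $\cT=\cT_{\rm aff}$ and $\beta(g,\cdot,\cdot)$ is affine. Given a solution for any medium, we define a bounded function $\widehat\beta(t,x)$ by
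\begin{equation}\label{eq_hat}
\int_{-1}^{X(t,y)}\widehat\beta(t,x)\dd x=\int_{-1}^y\av{J\beta(\theta/J)}\dd y' .
\end{equation}
For a microscopic solution, $\widehat\beta(t,x)$ is the value of $\beta$ at the state of the particle located at $x$. For a macroscopic solution,
\[
\widehat\beta=\balpha_f\beta(f,\brho_f,0)+\balpha_g\beta(g,\brho_g,\bar f_g).
\]
The four terms of $e_N$ correspond to $\beta=\one_f$, $r\one_f$, $r\one_g$ and $\varphi$, which are admissible.

\begin{Prop}\label{prop_obs}
Under the assumptions of Proposition~\ref{prop_compact}, $\sup_t\|\widehat\beta^n-\widehat\beta\|_*\to0$ for every admissible $\beta$. The Eulerian velocities converge uniformly on $[t_0,\infty)\times\Omega$ for every $t_0>0$.
\end{Prop}

\begin{proof}
On the set where $0<J\le C$ and $p(\theta,J)\le C$, the state $\theta/J$ is bounded, so $J\beta(\theta/J)$ is uniformly continuous in $(\theta,J)$. Hence $J^n\beta(\theta/J^n)\to J\beta(\theta/J)$ uniformly. The path $t\mapsto J\beta(\theta/J)$ is continuous with values in $L^1(\Omega;\bar\cT)$, and it has a limit as $t\to\infty$ by \eqref{eq_E1}. Its range is thus relatively compact. By \eqref{eq_weak}, the right-hand sides of \eqref{eq_hat} converge uniformly in $(t,y)$. We conclude because $X^n\to X$ uniformly and $\widehat\beta$ is bounded.

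For the velocities, we use that the flows are uniformly bi-Lipschitz on bounded time intervals. For large times we use the decay \eqref{eq_E2}.
\end{proof}

\begin{Lem}\label{lem_d}
Take $\cT=\cT_{\rm aff}$ if $\gamma_g=1$, and $\cT=C^1(\Theta)$ otherwise. If $e_N(0)+\delta_N\to0$, then $d(\nu^N,\bar\nu)\to0$. Under the $BV$ assumptions of Theorem~\ref{thm_rate}, $d(\nu^N,\bar\nu)\lesssim e_N(0)+\delta_N$.
\end{Lem}

\begin{proof}
Let $\|\beta\|_{C^1}\le1$. The contribution of $\Theta_f$ to $\av{\nu^N-\bar\nu,\beta}$ is
\[
\chi^{N,0}\big(\beta(f,\rho_f^{N,0},0)-\beta(\theta_f)\big)+(\chi^{N,0}-\balpha_f^0)\beta(\theta_f).
\]
The first term is at most $\delta_N$ in $L^1$. The second tends to zero in $\|\cdot\|_*$, uniformly in $\beta$, because the functions $\beta(\theta_f)$ form a relatively compact subset of $L^1$. If $\brho_f^0\in BV$, an integration by parts bounds it by $Ce_N(0)$.

If $\gamma_g>1$, the contribution of $\Theta_g$ is treated in the same way. If $\gamma_g=1$, it is a linear combination, with bounded coefficients, of three of the differences that appear in $e_N(0)$.
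\end{proof}

\subsection{Proof of Theorem \ref{thm_limit}}

Since $\max_kR_k^0\to0$, we have $P^N\psi\to\psi$ uniformly for continuous $\psi$. So (a) implies (b) by Lemma~\ref{lem_d} and Proposition~\ref{prop_obs}. Statement (c) follows from (b).

Let now $\gamma_g=1$, and assume (c). By compactness of Young measures, any subsequence has a further subsequence along which $d(\nu^N,\nu)\to0$ for $\cT=C^1(\Theta)$, for some medium $(\nu,\emptyset)$. Since $e_N(0)\to0$, the measures $\nu_y$ and $\bar\nu_y$ give the same means to $\one_f$, $r\one_f$, $r\one_g$ and $\varphi$. Let $(v,s,J)$ and $(\bar v,\bar s,\bar J)$ be the solutions for $\nu$ and $\bar\nu$ with initial velocity $\bu^0$.

By Proposition~\ref{prop_obs} and (c), these solutions have the same Eulerian velocity $\bu$ and the same volume fractions. As $\bu$ is locally in $L^1_tW^{1,\infty}_x$, their flows coincide. Hence
\[
v=\bar v,\qquad\av{\nu,\one_iJ}=\av{\bar\nu,\one_i\bar J}\quad(i=f,g).
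\]
By \eqref{eq_L3}, the difference $s-\bar s$ depends on time only. The common gas volume $q=\av{\nu,\one_gJ}$ solves
\[
\mu_g\p_tq=sq+\balpha_g^0(\kappa_g\brho_g^0+\gs\bar f_g^0),
\]
as well as the same equation with $\bar s$ in place of $s$. It is positive on $\{\balpha_g^0>0\}$, which has positive measure by \eqref{eq_macrodata}. Therefore $s=\bar s$ and $J=\bar J$.

For $t>0$, the equality of the fluid volumes now reads, by \eqref{eq_repr},
\[
\av{\nu,\one_f(a_f+\kappa_fb_fr^{\gamma_f})^{1/\gamma_f}}=\balpha_f^0\big(a_f+\kappa_fb_f(\brho_f^0)^{\gamma_f}\big)^{1/\gamma_f}.
\]
Since $a_f,b_f>0$ and $\gamma_f>1$, the function of $r$ on the left is strictly convex. The restriction of $\nu_y$ to $\Theta_f$ has mass $\balpha_f^0$ and first moment $\balpha_f^0\brho_f^0$. So equality holds in Jensen's inequality, and this restriction is $\balpha_f^0\delta_{\theta_f}$. By \eqref{eq_weak},
\[
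\int_{\cF^{N,0}}|\rho_f^{N,0}-\brho_f^0|^2\longrightarrow\int_\Omega\av{\nu,\one_f|r-\brho_f^0|^2}=0 .
\]
The first subsequence was arbitrary, so (a) holds. \qed

\subsection{Proof of Theorem \ref{thm_rate}}

The theorem rests on a stability estimate that requires no regularity of the media in $y$. Let $\cX=W^{1,1}(\Omega;C^1(\Theta))$, with norm $\sup_y\|\Phi\|_{C^1}+\int_\Omega\|\p_y\Phi\|_{C^1}$.

\begin{Prop}\label{prop_stab}
Let $\rho_->0$. Let $(v,s,J)$ and $(v',s',J')$ be the solutions for $(\nu,\emptyset,v^0)$ and $(\nu',\cB',v'^0)$, where $v^0\in H^1_0$ and $v'^0\in V'$. Set
\[
\eps=d(\nu,\nu')+\max_{B\in\cB'}|B|+\|v'^0-v^0\|_2 .
\]
Then $\sup_t\|J\|_\cX\le C$, and
\[
\sup_{t\ge0}\Big(\|v'-v\|_2+\|J'-J\|_{L^\infty(\Omega\times\Theta)}+\|X'-X\|_\infty\Big)\le C\eps .
\]
Moreover $\sup_t\|\widehat\beta'-\widehat\beta\|_*\le C_\beta\eps$ for every admissible $\beta$ of class $C^2$. The constants depend on \eqref{eq_list}, $\rho_-$, and the $H^1$ norms of $v^0$ and $v'^0$.
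\end{Prop}

The proof is given in Appendix~\ref{app_stab}. We apply the proposition with $\nu=\bar\nu$ and $\nu'=\nu^N$. By Lemma~\ref{lem_d}, $\eps\lesssim\eps_N$. This gives the bounds on $e_N$ and $X^N-X$.

The flows are bi-Lipschitz uniformly in time. So $\psi=X^{-1}\circ X^N$ satisfies $|\psi(y)-y|\le\eta$ with $\eta\lesssim\eps_N$. For a function $q$, the difference $|q(\psi(y))-q(y)|$ is at most the variation of $q$ on $[y-\eta,y+\eta]\cap\Omega$. Hence
\[
\|q\circ\psi-q\|_1\le2\eta\operatorname{Var}q,\qquad\|q\circ\psi-q\|_2\le2\eta\|\p_yq\|_2 .
\]
We have $(u^N-\bu)\circ X^N=(v^N-v)+(v-v\circ\psi)$, and $v$ is bounded in $H^1$. This proves the bound on the velocity.

For the density, let $q=\brho_f\circ X=\brho_f^0/J_f$. Its variation is bounded uniformly in time, since $\|J\|_\cX\le C$. On $\cF^{N,0}$, \eqref{eq_dictmicro} gives
\[
|\rho_f^N\circ X^N-q|\lesssim\eps_N+|\rho_f^{N,0}-\brho_f^0| .
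\]
As $\brho_f\circ X^N=q\circ\psi$, the proof is complete. \qed

\subsection{The rate $1/N$ and its optimality}

\begin{Prop}\label{prop_sharp}
{\rm(i)} Assume, as in \cite{HMS2}, that the macroscopic data belong to $H^1(\Omega)$, that $\bu^0\in H^1_0(\Omega)$, and that $\balpha_i^0,\brho_i^0,\bar f_g^0$ have positive lower bounds. For the microscopic data constructed there, $\eps_N\le C/N$.

{\rm(ii)} There are constant macroscopic data with the following property. Every sequence satisfying statement {\rm(b)} of Theorem~\ref{thm_limit} also satisfies $\sup_t\|u^N-\bu\|_2\ge c/N$ for $N$ large.
\end{Prop}

\begin{proof}
(i) With $F(x)=\int_{-1}^x\balpha_g^0\bar f_g^0$, the data of \cite{HMS2} are
\[
c_k^0=F^{-1}\Big(\frac k{N+1}\Big),\qquad f_k^0=\bar f_g^0(c_k^0),\qquad\rho_k^0=\brho_g^0(c_k^0),\qquad\rho_f^{N,0}=\brho_f^0,
\]
and $u^{N,0}$ is obtained from $\bu^0$ by affine interpolation on the bubbles. Assumption $(IC_1)$ holds for large $N$, because the data are uniformly continuous and $\max\balpha_g^0<1$.

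Let $q$ be one of $1,\brho_g^0,\bar f_g^0$. Then
\[
\int_{-1}^x\sum_kq(c_k^0)\one_{B_k^0}=\frac1N\sum_{c_k^0\le x}\frac{q}{\bar f_g^0}(c_k^0)+O(1/N).
\]
Up to $O(1/N)$, this is a Riemann sum for $\int_0^{F(x)}(q/\bar f_g^0)\circ F^{-1}=\int_{-1}^x\balpha_g^0q$. The integrand has bounded variation, so the error is $O(1/N)$. An integration by parts gives $\|\brho_f^0(\chi^{N,0}-\balpha_f^0)\|_*\lesssim1/N$ as well. The remaining terms of $\eps_N$ are $O(1/N)$ by Poincar\'e's inequality on each bubble.

(ii) Take $\bu^0=0$, $\balpha_f^0=\balpha_g^0=1/2$, $\bar f_g^0=1$, and positive constant densities such that $\bar\pi_f\ne\bar\pi_g$ initially. The solution for the discrete medium $(\bar\nu,\{\Omega\})$ has $v=0$ and does not depend on $y$. It is therefore also the solution for $(\bar\nu,\emptyset)$, so that $\bu\equiv0$. Since $\overline{RT}\neq0$ at time $0$, there is $t_1>0$ with $\balpha_g(t_1)\ne1/2$.

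By (b), the total gas volume $2\sum_kR_k$ converges to $2\balpha_g$ at each time. Thus $\int_0^{t_1}\sum_k|\dot R_k|\dd t\ge c$ for large $N$. On the other hand, $\|u^N\|_2^2\ge\frac23\sum_kR_k\dot R_k^2$, and $R_k\ge c/N$ by the pressure bound in \eqref{eq_ratios}. Hence
\[
\sum_k|\dot R_k|\le\Big(\sum_kR_k\dot R_k^2\Big)^{1/2}\Big(\sum_k\frac1{R_k}\Big)^{1/2}\lesssim N\|u^N\|_2 .
\]
Integrating over $(0,t_1)$ proves the claim.
\end{proof}

\section{A kinetic description for unprepared data}\label{sec_kinetic}

Without preparation, the limit is still described by Definition~\ref{def_sol}, but the medium need not consist of two Dirac masses. In the next statement, $p$ stands for the function $p(\cdot,1)$ of the current state.

\begin{Thm}\label{thm_kinetic}
Consider any sequence of data satisfying $(IC_1)$--$(IC_3)$ with fixed constants, such that $\max_kR_k^0\to0$. Along a subsequence, the following holds. For every continuous $\beta$, we have $\sup_t\|\widehat\beta^N-\widehat\beta\|_*\to0$. For every $t_0>0$, we have $u^N\to u$ uniformly on $[t_0,\infty)\times\Omega$. The limit is the unique solution associated with a medium $(\nu,\emptyset)$ and an initial velocity. With $\Sigma\circ X=s$, it satisfies, for all $\beta$ of class $C^1$,
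\begin{equation}\label{eq_kinetic}
\p_t\widehat\beta+\p_x(\widehat\beta u)=\Sigma\,\widehat{\beta_1}+\widehat{p\beta_1},\qquad\p_t(\widehat ru)+\p_x(\widehat ru^2)=\p_x\Sigma,
\end{equation}
where $\beta_1=(\beta-r\p_r\beta-\varphi\p_\varphi\beta)/\mu$.
\end{Thm}

\begin{proof}
We extract a subsequence such that $d(\nu^N,\nu)\to0$ for $\cT=C^1(\Theta)$, and such that $\rho^{N,0}u^{N,0}$ converges weakly in $L^2$ to some $q$. For continuous $\psi$, we have $(\int q\psi)^2\le E_0\int\varrho\psi^2$. Hence $q=\varrho v^0$ with $\int\varrho|v^0|^2\le E_0$, and Proposition~\ref{prop_obs} applies. By \eqref{eq_L1},
\[
\p_t\big(J\beta(\theta/J)\big)=J\,\beta_1(\theta/J)\,(s+p(\theta,J)),
\]
which gives the first equation of \eqref{eq_kinetic}. The second one is \eqref{eq_sigma}.
\end{proof}

The choice $\beta=1$ in \eqref{eq_kinetic} expresses $\Sigma$ in terms of $\p_xu$. The choice $\beta=\varphi\,b(1/(2\varphi))$, with $b$ bounded and continuous, shows that the distribution $\frac1N\sum_k\delta_{(c_k,NR_k)}$ converges uniformly in time when tested against bounded uniformly continuous functions. This is the distribution for which \cite{HMS2} derives a Williams--Boltzmann equation.

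Formula \eqref{eq_repr} explains why the bubbles need no preparation when $\gamma_g=1$. It reads
\[
R_k(t)=a_g\,R_k^0+\frac12\Big(\kappa_gm_k+\frac{\gs}N\Big)b_g,
\]
where $a_g$ and $b_g$ only involve the history of the stress. The total volume of a group of neighbouring bubbles therefore depends, in the limit, only on their number, their total mass and their total initial volume.

\appendix
\section{Proof of Proposition \ref{prop_stab}}\label{app_stab}

Constants have the dependencies stated in the proposition. We denote derivatives by subscripts, differences by $\delta J=J'-J$ and so on, and means with respect to $\nu'$ by $\av\cdot'$. The functions $J,J',\varrho,\varrho'$ are bounded from above and from below. For the first solution, $s=\sigma$, and we keep the notation $\tau,K,L$ of \eqref{eq_KL}. We set
\[
\fm=e^{-\lambda t}+\|\tau\|_{H^1}+\|\sigma'+p'_\infty\|_{H^1},\qquad\fn=\|\tau_t\|_2+\|v_{ty}\|_2 .
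\]
By \eqref{eq_E4},
\begin{equation}\label{eq_mn}
\fm\in L^1(0,\infty)\cap L^2(0,\infty),\qquad\sqrt t\,\fn\in L^2(0,1),\qquad\fn\in L^1(1,\infty),
\end{equation}
with norms at most $C$. Also $\|v_t\|_2+\|v'_t\|_2\lesssim\fm$ by \eqref{eq_sigma}. Both velocities are bounded in $H^1$. They take their initial values in $L^2$, by \eqref{eq_L3} and because $v^0\in V$, $v'^0\in V'$.

\subsection*{Regularity of the macroscopic dilation}
The function $\zeta=\ln(J/J_\infty)$ solves
\[
\mu\zeta_t=\tau+\Psi(\theta,\zeta),\qquad\Psi(\theta,\zeta)=p(\theta,J_\infty(\theta)e^\zeta)-p_\infty,
\]
with a smooth initial value that does not depend on $y$. Since $\rho_->0$, the function $\Psi$ is smooth. It satisfies $\Psi(\theta,0)=0$ and $-\Psi_\zeta\ge c$ in the range of $\zeta$. We reduce $\lambda$ so that $-\Psi_\zeta\ge2\lambda\mu$. With $\mathcal L=\mu\p_t-\Psi_\zeta$, we have
\[
\mathcal L\zeta_\theta=\Psi_\theta=O(|\zeta|),\qquad\mathcal L\zeta_y=\sigma_y,\qquad\mathcal L\zeta_{y\theta}=(\Psi_{\zeta\zeta}\zeta_\theta+\Psi_{\zeta\theta})\zeta_y .
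\]
We know that $|\zeta|\lesssim e^{-\lambda t}$ and $\int_0^\infty e^{2\lambda t}\|\sigma_y\|_2^2\dd t\le C$. Applying Duhamel's formula to the three equations in turn gives $\|\zeta\|_\cX\lesssim e^{-\lambda t}$. Then $\|\zeta_t\|_\cX\lesssim\fm$. Now $K$ and $L$ are smooth functions of $(\theta,\zeta)$, and $L$ vanishes at $\zeta=0$. Hence
\begin{equation}\label{eq_regKL}
\|J\|_\cX+\|K\|_\cX\lesssim1,\qquad\|L\|_\cX\lesssim e^{-\lambda t},\qquad\|J_t\|_\cX+\|K_t\|_\cX+\|L_t\|_\cX\lesssim\fm .
\end{equation}
All these functions take their values in $\cT$. For $\cT=\cT_{\rm aff}$, this follows from \eqref{eq_repr} and from the identity $Jp=\kappa_gr+\gs\varphi$ on $\Theta_g$.

\subsection*{Correctors}
If $\Phi\in\cX$ takes its values in $\cT$, an integration by parts in $y$ gives
\begin{equation}\label{eq_ibp}
\|\av{\nu'-\nu,\Phi}\|_*\le\eps\|\Phi\|_\cX .
\end{equation}
Let $\Lambda[\Phi]\in H^1_0(\Omega)$ be the primitive of $\av{\nu'-\nu,\Phi}$ minus its mean. It is Lipschitz, and $\|\Lambda[\Phi]\|_\infty\lesssim\eps\|\Phi\|_\cX$. Let also $\eta=\int_{-1}^y(\varrho'-\varrho)$, so that $\|\eta\|_\infty\lesssim\eps$. We define
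\[
U=v+\tau\Lambda[K]+\Lambda[L],\qquad w=v'-U\in H^1_0(\Omega),\qquad\Gamma=\sigma'-\sigma-\eta v_t .
\]
By \eqref{eq_E4} and \eqref{eq_regKL},
\begin{equation}\label{eq_Uv}
\|U-v\|_2\lesssim\eps,\qquad\|(U-v)_t\|_2\lesssim\eps(\fm+\fn).
\end{equation}
The differences solve
\begin{equation}\label{eq_diff}
w_y=\av{\delta J_t}'-\cR_1,\qquad\Gamma=s'-\sigma+\cR_2,\qquad\varrho'w_t=\Gamma_y+\cR_3,
\end{equation}
where
\[
\cR_1=U_y-\av{J_t}',\qquad\cR_2=\sigma'-P'\sigma'-\eta v_t,\qquad\cR_3=\eta v_{ty}-\varrho'(U-v)_t .
\]
We have $\av{J_t}'=v_y+\tau\av{\nu'-\nu,K}+\av{\nu'-\nu,L}$ by \eqref{eq_KL}. So $\cR_1$ is the sum of $\tau_y\Lambda[K]$ and of terms containing the means that were subtracted in $\Lambda$. Poincar\'e's inequality on each $B\in\cB'$ gives $\|\sigma'-P'\sigma'\|_2\le\eps\|\sigma'_y\|_2$. Therefore
\begin{equation}\label{eq_res}
\|\cR_1\|_2+\|\cR_2\|_2\lesssim\eps\fm,\qquad\|\cR_3\|_2\lesssim\eps(\fm+\fn).
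\end{equation}
We shall also use $I=\int_0^t\Gamma=\tilde S'-S-\eta(v-v^0)$. It satisfies
\begin{equation}\label{eq_Iy}
I_y=\varrho'w+\cR_0,\qquad\cR_0=\varrho'(U-v)-\varrho'(v'^0-v^0)-\eta(v-v^0)_y,\qquad\|\cR_0\|_2\lesssim\eps .
\end{equation}

\subsection*{The initial layer}
Since $\fn$ need not be integrable near $0$, we first estimate $w$ in a weaker norm. Let $t\le1$, and set $I^*(t)=\sup_{t'\le t}\|I(t')\|_2$ and $\Delta=\sup_\theta|\delta J|$. From \eqref{eq_L1},
\[
\mu\,\delta\ln J=I-\int_0^t\cR_2+\int_0^t\delta p .
\]
Gronwall's lemma at fixed $(y,\theta)$ gives $\Delta\lesssim|I|+\int_0^t(|I|+|\cR_2|)$. Hence $\|\Delta\|_2\lesssim I^*+\eps$.

Next, $\delta J_t=K'(s'-\sigma)+O((1+|\sigma|)\Delta)$, where $K'=J'/\mu$. With \eqref{eq_diff}, this gives
\[
w_y=\av{K'}'I_t+\cR_4,\qquad\|\cR_4\|_2\lesssim(1+\fm)(I^*+\eps).
\]
We multiply by $I$, integrate by parts, and use \eqref{eq_Iy}:
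\[
\frac12\ddt\int_\Omega\av{K'}'I^2+\int_\Omega\varrho'w^2=\int_\Omega\Big(\frac12\av{K'_t}'I^2-\cR_0w-\cR_4I\Big).
\]
Here $\av{K'}'\approx1$, $|K'_t|\lesssim1+\fm$, and $\int_0^t(1+\fm)\lesssim\sqrt t$. Integrating in time, we obtain
\[
I^*(t)^2+\int_0^t\|w\|_2^2\lesssim\eps^2t+\eps\sqrt t\,I^*(t)+\int_0^t(1+\fm)(I^*)^2 .
\]
By Young's inequality and Gronwall's lemma, the left-hand side is at most $C\eps^2t$. In particular,
\begin{equation}\label{eq_layer}
\int_0^t\big(\|w\|_2^2+\|\Delta\|_2^2\big)\lesssim\eps^2t\qquad\text{for }t\le1 .
\end{equation}

\subsection*{The relative energy}
Let $e=\int_J^{J'}(p(\theta,J)-p(\theta,z))\dd z$, which is comparable to $|\delta J|^2$. We set
\[
\cE=\int_\Omega\Big(\frac{\varrho'w^2}2+\av e'\Big),\qquad\cD=\int_\Omega\av{\mu|\delta J_t|^2/J'}' .
\]
For every $\theta$, we have
\begin{equation}\label{eq_pointwise}
e_t=-\delta p\,\delta J_t-\big(\delta p-\p_Jp(\theta,J)\delta J\big)J_t,\qquad s'-\sigma=\frac{\mu\,\delta J_t}{J'}-\frac{\mu J_t\,\delta J}{JJ'}-\delta p .
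\end{equation}
We multiply the last equation of \eqref{eq_diff} by $w$ and use the first two. The terms $\delta p\,\delta J_t$ cancel, and we are left with
\[
\dot\cE+\cD=\int_\Omega\Big\langle\frac{\mu J_t\,\delta J\,\delta J_t}{JJ'}-\big(\delta p-\p_Jp\,\delta J\big)J_t\Big\rangle'+\int_\Omega\big(\Gamma\cR_1-\cR_2\av{\delta J_t}'+\cR_3w\big).
\]
By \eqref{eq_regKL}, $|J_t|\lesssim\fm$. The first integral is thus at most $C\fm(\sqrt{\cE\cD}+\cE)$. By \eqref{eq_pointwise},
\[
\|\Gamma\|_2\lesssim\sqrt\cD+(1+\fm)\sqrt\cE+\eps\fm .
\]
Using \eqref{eq_res} and Young's inequality to absorb $\cD$, we arrive at
\begin{equation}\label{eq_rel}
\dot\cE\le C(\fm+\fm^2)(\cE+\eps^2)+C\eps\fn\sqrt\cE .
\end{equation}

For $t\le1$, we multiply by $t$ and get
\[
\ddt(t\cE)\le2\cE+C(\fm+\fm^2)(t\cE+t\eps^2)+C\eps^2t^2\fn^2 .
\]
The function $\cE$ is bounded, so $t\cE$ vanishes at $0$. By \eqref{eq_layer}, \eqref{eq_mn} and Gronwall's lemma, $t\cE(t)\lesssim\eps^2t$. For $t\ge1$, \eqref{eq_rel} gives
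\[
\dot\cE\le C(\fm+\fm^2+\fn)(\cE+\eps^2),
\]
and the coefficient is integrable on $(1,\infty)$. Therefore $\sup_t\cE\lesssim\eps^2$. With \eqref{eq_Uv}, this proves $\sup_t\|v'-v\|_2\lesssim\eps$.

\subsection*{Pointwise bounds}
We have
\[
\delta S=I+\eta(v-v^0)-(\tilde S'-P'\tilde S').
\]
The last two terms are $O(\eps)$ in $L^\infty$, since $\tilde S'_y=\varrho'(v'-v'^0)$ is bounded. By \eqref{eq_Iy}, $\|I_y\|_2\lesssim\eps$. So the oscillation of $\delta S(t,\cdot)$ on $\Omega$ is $O(\eps)$, uniformly in $t$.

Let $z=\delta\ln J$. For $t'\le t$ and every $\theta$,
\[
\delta S(t)-\delta S(t')=\mu\big(z(t)-z(t')\big)-\int_{t'}^t\delta p .
\]
We integrate against $\nu'_y\dd y$ and use $\cE\lesssim\eps^2$. Together with the bound on the oscillation, this gives
\begin{equation}\label{eq_incr}
\|\delta S(t)-\delta S(t')\|_\infty\lesssim\eps(1+t-t').
\end{equation}

Now write $\delta p=-\mu bz$, where $c\le b\le C$. Then $z_t+bz=\delta S_t/\mu$. With $E(t')=\exp(-\int_{t'}^tb)$, Duhamel's formula and an integration by parts give
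\[
\mu z(t)=E(0)\,\delta S(t)+\int_0^tb(t')E(t')\big(\delta S(t)-\delta S(t')\big)\dd t' .
\]
Since $E(t')\le e^{-c(t-t')}$ and $\delta S(0)=0$, estimate \eqref{eq_incr} yields $|z|\lesssim\eps$ for all $(t,y,\theta)$. Thus $\|J'-J\|_{L^\infty}\lesssim\eps$.

Finally, let $\beta$ be admissible and of class $C^2$. The function $J\beta(\theta/J)$ is bounded in $\cX$ and takes its values in $\cT$. By \eqref{eq_ibp} and the bound on $J'-J$, the right-hand sides of \eqref{eq_hat} for the two solutions differ by $O(\eps)$. For $\beta=1$, this is the bound on $X'-X$. The bound on $\widehat\beta'-\widehat\beta$ follows because $\widehat\beta$ is bounded. \qed

\section{Eulerian and Lagrangian solutions}\label{app_euler}

We show that every solution of either Eulerian model gives a solution in the sense of Definition~\ref{def_sol}. We also show that the solution of Proposition~\ref{prop_main} gives an Eulerian solution through \eqref{eq_dictmicro} or \eqref{eq_dictmacro}. Existence and uniqueness then transfer to the Eulerian models.

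\subsection*{Regularity}
An Eulerian velocity is locally in $L^1_tW^{1,\infty}_x$, so its flow $X$ is bi-Lipschitz on bounded time intervals. A balance law $\p_tq+\p_x(qu)=F$ is then equivalent to
\[
\p_t\big((q\circ X)\,\p_yX\big)=(F\circ X)\,\p_yX .
\]
The stress is locally in $L^2_tL^2_x\cap L^1_tL^\infty_x$. Let $s$ be its composition with $X$. We can solve \eqref{eq_L1} for every $\theta$. The function $\ln J$ is bounded on bounded time intervals, because $p\ge0$ and because $p\le\bar p$ when $J\ge1$.

Conversely, consider the solution of Proposition~\ref{prop_main}. Its flow is bi-Lipschitz on bounded time intervals by \eqref{eq_E1}. On each $B\in\cB$, the stress $s$ is constant in $y$. On each remaining interval, $s=\sigma$, and the supremum of $|s|$ is bounded by a multiple of $\|s\|_2+\|s\|_2^{1/2}\|\p_y\sigma\|_2^{1/2}$. By \eqref{eq_E3}, this is locally integrable in time. Hence $\p_xu\circ X=\av{\p_tJ}/\av J$ is locally in $L^1_tL^\infty_y$. The other required bounds are contained in \eqref{eq_E1}--\eqref{eq_E3}.

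\subsection*{The macroscopic model}
Given that $\balpha_f+\balpha_g=1$, the closure laws \eqref{eq_closure} and the equation for $\balpha_f$ are equivalent to
\[
\p_t\balpha_i+\p_x(\balpha_i\bu)=\frac{\balpha_i}{\mu_i}(\bSigma+\bar\pi_i),\qquad i=f,g .
\]
Indeed, the sum of these two equations is the formula for $\bSigma$, and inserting this formula in the first one gives $\overline{RT}$.

In terms of $q_i=(\balpha_i\circ X)\p_yX$, they read $\mu_i\p_tq_i=q_i(s+\bar\pi_i\circ X)$. The conservation laws say that $q_i\,\brho_i\circ X$ and $q_g\,\bar f_g\circ X$ do not depend on time. So $q_i=0$ where $\balpha_i^0=0$, and elsewhere $q_i/\balpha_i^0$ solves \eqref{eq_L1} for $\theta=\theta_i$. This is \eqref{eq_dictmacro}. The relation $q_f+q_g=\p_yX$ is \eqref{eq_L2}, and the momentum equation is \eqref{eq_L3}. Each step is reversible.

\subsection*{The microscopic model}
The velocity is affine on the bubbles, so $X$ is affine on each $B_k^0$ and $v\in V$. We set $s=\Sigma_f\circ X$ on $\cF^0$ and $s=\Sigma_k$ on $B_k^0$. Given the conservation of mass, the definitions of $\Sigma_f$ and $\Sigma_k$ say that $\p_yX$ solves \eqref{eq_L1} for $\theta=\theta(y)$. This is \eqref{eq_L2}.

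Let $w\in V$, and write $w=w_k+\tilde w_k(y-c_k^0)/R_k^0$ on $B_k^0$. For $t>0$, an integration by parts on $\cF^0$ gives
\begin{align*}
\int_\Omega(\varrho\,\p_tv\,w+s\,\p_yw)={}&\int_{\cF^0}(\varrho\,\p_tv-\p_ys)\,w+\sum_kw_k\big[m_k\ddot c_k-\Sigma_f(x_k^+)+\Sigma_f(x_k^-)\big]\\
&+\sum_k\tilde w_k\Big[\frac{m_k}3\ddot R_k+2\Sigma_k-\Sigma_f(x_k^+)-\Sigma_f(x_k^-)\Big].
\end{align*}
The left-hand side vanishes for all $w\in V$ if and only if the momentum equation of \eqref{eq_fluid} and the two equations of motion in \eqref{eq_bubble} hold.

It remains to compare the initial conditions. The function $\varrho(v(t)-u^0)$ is bounded in $L^2$ and affine on each $B_k^0$. The space $V$ is dense among the $L^2$ functions that are affine on each $B_k^0$. So \eqref{eq_L3} implies that the initial momentum is attained weakly. Conversely, weak attainment allows us to integrate the above identity from time $0$, which gives \eqref{eq_L3}.

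\end{document}
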